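\documentclass[a4paper,twoside,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OS}{\mathcal{O}_S^\ast}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\dv}{div}

\title{\sffamily\bfseries A short proof of the height bound for three-variable unit equations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koymans and Pagano described the $S$-unit solutions of $x+y+z=1$ in a global function field by Frobenius families of explicitly bounded height. We give a short proof of their theorem, with smaller constants, that uses only basic properties of differentials on a curve. We then recover their results on the number of families and on Fermat surfaces, and we show that the quadratic order of the height bound is sharp.
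\end{abstract}

\section{Introduction}
Let $K$ be a global function field of characteristic $p$ and genus $g$, with full constant field $\Fq$. Fix a finite set $S$ of at least two places, write $\OS$ for the group of $S$-units and $H_K$ for the height, and put
\[
\omega(S):=\sum_{v\in S}\deg(v),\qquad \chi:=\omega(S)+2g-2\geq 0.
\]
A theorem of Mason \cite{Mason} and Silverman \cite{Silverman}, due to Stothers \cite{Stothers} for complex polynomials, says that $H_K(x)\leq\chi$ whenever $x$ and $1-x$ are $S$-units and $x\notin K^p$. Our subject is the equation
\begin{equation}
\label{eUnit}
x+y+z=1 \text{ in } x,y,z\in\OS.
\end{equation}
The height bounds of Hsia and Wang \cite{HW} apply when $x,y,z$ are linearly independent over $K^p$. In general two Frobenius maps can act independently, as Masser \cite{Masser} observed. Derksen and Masser \cite{DM} proved an effective structure theorem, by which the solutions without a vanishing subsum lie in finitely many \emph{Frobenius families}
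\[
\mathcal{F}(\bx):=\{\bx^{p^e}:e\geq0\},\qquad
\mathcal{F}_a(\bu,\bv):=\{(\bu\bv^{p^{af}})^{p^e}:e,f\geq0\}.
\]
Here $\bx,\bu,\bv$ belong to the group $(K^\ast)^3$ and $a$ is a positive integer.

Koymans and Pagano \cite{KP} bounded the heights of $\bx,\bu,\bv$ explicitly. To state the result, let $A(h)$ be the set of solutions of (\ref{eUnit}) whose coordinates are non-constant and have height at most $h$. For $r\in\{p,q\}$, let $B_r(h)$ be the set of pairs $(\bu,\bv)\in(\OS)^3\times(\OS)^3$ such that
\begin{itemize}
\item neither $\bu$ nor $\bv$ lies in $(\Fq^\ast)^3$, and for no $i$ are $u_i$ and $v_i$ both constant;
\item $H_K(u_i)\leq h$ and $H_K(v_i)\leq\frac{r}{p}\chi$ for $i=1,2,3$;
\item $u_1v_1^{r^f}+u_2v_2^{r^f}+u_3v_3^{r^f}=1$ for every integer $f\geq0$.
\end{itemize}

\begin{theorem}
\label{tHeight}
Put $M:=2\chi^2+6\chi$. A triple $(x,y,z)\in(K\setminus\Fq)^3$ satisfies (\ref{eUnit}) if and only if it lies in
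\begin{equation}
\label{eUnion}
\bigcup_{\bx\in A(M)}\mathcal{F}(\bx)\ \cup\bigcup_{(\bu,\bv)\in B_q(\chi)}\mathcal{F}_{\log_p(q)}(\bu,\bv).
\end{equation}
\end{theorem}

The main theorem of Koymans and Pagano \cite[Theorem 1]{KP} is this equivalence with $A(c'_{K,S})$ and $B_q(c_{K,S})$ in place of $A(M)$ and $B_q(\chi)$, and with the additional families $\mathcal{F}_1(\bu,\bv)$ for $(\bu,\bv)\in B_p(c_{K,S})$. Their constants are
\[
c_{K,S}:=2\chi+4\gamma,\qquad c'_{K,S}:=2c_{K,S}(\chi+4c_{K,S})+3c_{K,S},
\]
where $\gamma\geq1$ is the gonality of $K$. All these families consist of solutions, and we have $c_{K,S}\geq\chi$ and $c'_{K,S}\geq8(2\chi+4)^2\geq4M$. So Theorem \ref{tHeight} contains their theorem.

We keep two ideas from \cite{KP}. The first is to differentiate (\ref{eUnit}) and eliminate a variable in two ways, which gives the equations (\ref{eTwo}) below. The second is that a non-constant function of small height cannot be a high power. In \cite{KP} these are combined with a height estimate for a fixed derivation, proved by means of the different. A long case analysis follows, according to which derivatives vanish, which logarithmic derivatives coincide, and which coefficients are $S$-units or constants.

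Three changes remove both the estimate and the case analysis. We work with differentials, so that the height of each coefficient is bounded by the degree of one divisor. We order the variables so that vanishing or coinciding logarithmic derivatives merely give the values $\lambda=1$ and $\lambda=0$ in a single formula (\ref{eForm}). Finally, we count the zeros and poles outside $S$ with multiplicity in Lemma \ref{lPower}. For a solution of large height, that one lemma supplies the high Frobenius power, the $S$-unit property and the bound for $\bv$.

The proof of Theorem \ref{tHeight} is complete by the end of Section \ref{sProof}. The later sections show that the other two theorems of \cite{KP} also have short proofs. The next result implies \cite[Theorem 2]{KP}.

\begin{theorem}
\label{tCount}
We have
\[
|A(M)|\leq q\cdot(\log_{\frac54}(3c'_{K,S})+1)^2\cdot(4\cdot10^6)^{|S|}.
\]
Moreover, Theorem \ref{tHeight} remains true when $B_q(\chi)$ is replaced by a suitable subset with at most $961\cdot q\log_p(q)\cdot19^{4|S|}$ elements.
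\end{theorem}

For Fermat surfaces we need a notion introduced in \cite{KP}.

\begin{definition}
A positive integer $N$ is \emph{$(m,p)$-good} if it divides none of the numbers $ap^s+b$ with integers $s\geq0$ and $1\leq a,b\leq m$.
\end{definition}

\begin{theorem}
\label{tFermat}
Let $p>101$, and let $N$ be $(101,p)$-good and prime to $p$. If $x,y,z\in\Fp(t)^\ast$ satisfy $x^N+y^N+z^N=1$, then one of $x,y,z,x/y,x/z,y/z$ belongs to $\Fp(t^p)$.
\end{theorem}

This is \cite[Theorem 4]{KP} with $480$ lowered to $101$. In Section \ref{sSharp} we answer the closing question of \cite{KP} by showing that a height bound of order $\chi^2$ is necessary.

\section{Preliminaries}
\label{sPre}
We first fix notation and then prove the two lemmata on which Theorem \ref{tHeight} rests.

\subsection{Heights and differentials}
The height $H_K(f)$ of $f\in K^\ast$ is the degree of its divisor of zeros, or equivalently of its divisor of poles, and $H_K(0):=0$. It vanishes exactly on $\Fq$. For $f,f'\in K^\ast$ and $n\geq1$ we have
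\[
H_K(ff')\leq H_K(f)+H_K(f'),\quad H_K(1/f)=H_K(1-f)=H_K(f),\quad H_K(f^n)=nH_K(f).
\]
If $\dv(f)=E-E'$ with $E$ and $E'$ effective, then $H_K(f)\leq\deg E$.

We use the following textbook facts; see \cite[Chapter 4]{Stichtenoth}. The differentials of $K$ form a one-dimensional $K$-vector space, we have $df=0$ if and only if $f\in K^p$, and the divisor of a non-zero differential has degree $2g-2$. If $f=\pi^n\epsilon$ with $v(\pi)=1$ and $v(\epsilon)=0$, then $df/f=n\,d\pi/\pi+d\epsilon/\epsilon$, and the last term is regular at $v$. Therefore
\begin{equation}
\label{ePole}
df/f \text{ has a simple pole at } v \text{ if } p\nmid v(f), \text{ and is regular at } v \text{ otherwise.}
\end{equation}
Let $\Omega_S$ be the $\Fq$-vector space of differentials whose poles are simple and lie in $S$. By (\ref{ePole}) it contains $df/f$ for all $f\in\OS$.

\subsection{Height lemmata}
\begin{lemma}
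\label{lRatio}
For non-zero $\alpha\in\Omega_S$, the divisor $Z(\alpha):=\dv(\alpha)+\sum_{v\in S}v$ is effective of degree $\chi$. If $\alpha,\beta\in\Omega_S$ and $\beta\neq0$, then $H_K(\alpha/\beta)\leq\chi$.
\end{lemma}

\begin{proof}
The first claim holds by the definitions of $\Omega_S$ and $\chi$. The second follows because $\dv(\alpha/\beta)=Z(\alpha)-Z(\beta)$ when $\alpha\neq0$.
\end{proof}

The next proof ends with the classical derivation of the Mason--Silverman bound.

\begin{lemma}
\label{lPower}
Let $w\in K\setminus\Fq$, and suppose that each of $w$ and $1-w$ is an $S$-unit times an element of height at most $\chi$. Write $w=\tau^Q$ with $\tau\in K\setminus K^p$ and $Q\geq1$ a power of $p$. Then
\[
H_K(w)\leq(Q+3)\chi.
\]
If $Q>\chi$, then $\tau,1-\tau\in\OS$ and $H_K(\tau)\leq\chi$.
\end{lemma}

\begin{proof}
Outside $S$, the zeros of $w$, the poles of $w$ and the zeros of $1-w=(1-\tau)^Q$ form three effective divisors. Each has degree at most $\chi$ and is divisible by $Q$. Adding their supports to $S$, we obtain a set $S'$ with $\omega(S')\leq\omega(S)+3\chi/Q$, and with $S'=S$ if $Q>\chi$. Both $\tau$ and $1-\tau$ are $S'$-units, and $d\tau\neq0$. So Lemma \ref{lRatio} for $S'$ gives
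\[
H_K(\tau)=H_K\Big(1-\frac1\tau\Big)=H_K\left(\frac{d\tau/\tau}{d(1-\tau)/(1-\tau)}\right)\leq\omega(S')+2g-2.
\]
Since $H_K(w)=QH_K(\tau)$, both claims follow.
\end{proof}

\section{Proof of Theorem \ref{tHeight}}
\label{sProof}
\begin{proof}
Every element of (\ref{eUnion}) is a solution, by the definitions of $A(M)$ and $B_q(\chi)$. Conversely, let $(x,y,z)$ be a solution with non-constant coordinates. The set (\ref{eUnion}) is stable under $p$-th powers and under permutations of the coordinates. After extracting $p$-th roots we may thus assume that $(x,y,z)\notin(K^p)^3$. We may also assume that some coordinate has height greater than $M$, since otherwise $(x,y,z)\in A(M)$.

\medskip
\noindent\textbf{Elimination.}
Let $\theta_x:=dx/x$, $\theta_y:=dy/y$ and $\theta_z:=dz/z$. These lie in $\Omega_S$, are not all zero, and satisfy
\begin{equation}
\label{eDiff}
x\theta_x+y\theta_y+z\theta_z=0.
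\end{equation}
If the non-zero ones were all equal, a non-empty subsum of $x+y+z$ would vanish. This is impossible, as $x+y+z=1$ and $x,y,z\notin\{0,1\}$. So we may assume that $\theta_y$ and $\theta_z$ are non-zero and distinct. Exchanging $y$ and $z$ if necessary, we also have $\theta_x\neq\theta_z$. Eliminating $z$, respectively $y$, from (\ref{eUnit}) and (\ref{eDiff}) gives
\begin{equation}
\label{eTwo}
\underbrace{\Big(1-\frac{\theta_x}{\theta_z}\Big)x}_{=:w}+\Big(1-\frac{\theta_y}{\theta_z}\Big)y=1,\qquad
\underbrace{\Big(1-\frac{\theta_x}{\theta_y}\Big)x}_{=:w'}+\Big(1-\frac{\theta_z}{\theta_y}\Big)z=1.
\end{equation}
The four coefficients have height at most $\chi$ by Lemma \ref{lRatio}, and only the one in $w'$ can be zero. With $\lambda:=w'/w$ we obtain
\begin{equation}
\label{eForm}
(x,y,z)=\bu\cdot(w,\,1-w,\,1-\lambda w),\qquad
\bu:=\Big(\frac{\theta_z}{\theta_z-\theta_x},\frac{\theta_z}{\theta_z-\theta_y},\frac{\theta_y}{\theta_y-\theta_z}\Big),
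\end{equation}
where $H_K(u_i)\leq\chi$ and $H_K(\lambda)\leq2\chi$.

\medskip
\noindent\textbf{Large height forces a high power.}
By (\ref{eForm}), one of $w$ and $w'=\lambda w$ has height greater than $M-\chi$. Hence $w$ has height greater than $M-3\chi=(2\chi+3)\chi$, and so does $w'$ unless it is zero. Lemma \ref{lPower} applies by (\ref{eTwo}) and yields a power $Q$ of $p$ and $\tau\notin K^p$ with
\[
w=\tau^Q,\qquad Q>2\chi,\qquad \tau,1-\tau\in\OS,\qquad 1\leq H_K(\tau)\leq\chi.
\]
Unless $w'=0$, the same holds for $w'$, with its own $\tau'$ and $Q'$. In that case $\lambda$ is a $\min(Q,Q')$-th power of height at most $2\chi<\min(Q,Q')$, so it has height zero. Thus, whether or not $w'=0$, we have $\lambda\in\Fq$ and $1-\lambda w\in\OS$.

\medskip
\noindent\textbf{Conclusion of proof.}
As $Q>2\chi\geq2$, the entries of $(w,1-w,1-\lambda w)$ are $S$-units in $K^p$. So (\ref{eForm}) shows that $\bu\in(\OS)^3$ and $\bu\notin(K^p)^3$. Write $Q=p^jq^k$ with integers $j,k\geq0$ and $p^j\leq q/p$, and put
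\[
\sigma:=\tau^{p^j},\qquad \bv:=(\sigma,\,1-\sigma,\,1-\lambda\sigma).
\]
Since $\lambda^q=\lambda$, we have $(x,y,z)=\bu\bv^{q^k}$. In particular $\bv\in(\OS)^3$, and $u_i$ and $v_i$ are never both constant. Also $\sigma\notin\Fq$ and $H_K(v_i)\leq H_K(\sigma)\leq\frac qp\chi$. Finally, $u_2+u_3=1$ by the formula for $\bu$, and summing the coordinates in (\ref{eForm}) then gives $u_1=u_2+\lambda u_3$. Hence for all $f\geq0$
\[
u_1v_1^{q^f}+u_2v_2^{q^f}+u_3v_3^{q^f}=u_2+u_3+(u_1-u_2-\lambda u_3)\sigma^{q^f}=1.
\]
So $(\bu,\bv)\in B_q(\chi)$ and $(x,y,z)\in\mathcal{F}_{\log_p(q)}(\bu,\bv)$.
\end{proof}

\section{Proof of Theorem \ref{tCount}}
As in \cite{KP}, the two-dimensional families are counted with the following theorem on two variables. It is used nowhere else.

\begin{theorem}[{\cite[Theorem 2]{KP2}}]
\label{tTwo}
If $G\subseteq K^\ast\times K^\ast$ is a finitely generated group of rank $r$, then at most $31\cdot19^r$ pairs $(x,y)\in G\setminus G^p$ satisfy $x+y=1$.
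\end{theorem}

Up to the order of the coordinates, the pair $(\bu,\bv)$ found in Section \ref{sProof} is determined by $\lambda$, $j$, $\tau$ and $u_2$, because $u_3=1-u_2$ and $u_1=u_2+\lambda u_3$. These relations and $\bu\notin(K^p)^3$ also show that $u_2\notin K^p$. Theorem \ref{tTwo}, with $G=(\OS)^2$ of rank $2|S|-2$, therefore applies to $(\tau,1-\tau)$ and to $(u_2,u_3)$. So the number of pairs needed is at most
\[
6\cdot q\cdot\log_p(q)\cdot(31\cdot19^{2|S|-2})^2\leq961\cdot q\log_p(q)\cdot19^{4|S|}.
\]

To bound $|A(M)|$ we follow \cite{KP} in covering the solutions by lines. We prove a variant of the gap principle of Evertse and Gy\H{o}ry \cite{EG}, by determinant and packing arguments of the kind used in \cite{BS, KP2}. For $\bx\in(K^\ast)^n$ put $\|\bx\|:=\max_iH_K(x_i)$.

\begin{lemma}[Gap principle]
\label{lGap}
Let $n\geq2$, put $m:=n(n-1)$, and let $X\subseteq(K^\ast)^n$ be a set of solutions of $x_1+\dots+x_n=1$ contained in one coset of $(\OS)^n$.
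\begin{enumerate}
\item[(i)] If $\bx_1,\dots,\bx_n\in X$ are linearly independent over $K$, then $\|\bx_1\|\leq m\max_j\|\bx_j/\bx_1\|$.
\item[(ii)] For $R>0$, the set $X_R:=\{\bx\in X:R\leq\|\bx\|<\frac54R\}$ is covered by at most $(1+5m)^{n|S|}$ proper linear subspaces of $K^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The matrix with rows $\bx_j/\bx_1$ is invertible and maps the column $\bx_1$ to the column of ones. Let $E$ be the sum of the pole divisors of its entries. By Cramer's rule each coordinate of $\bx_1$ is a quotient of two determinants with pole divisors at most $E$, so it has height at most $\deg E$. Only the $m$ entries below the first row contribute to $E$.

(ii) Put $\rho:=R/m$. Map $\bx$ to $(v(x_i))_{i,\,v\in S}\in\mathbb{R}^{n|S|}$, with the norm $\max_i\frac12\sum_{v\in S}|\xi_{i,v}|\deg(v)$. The distance between the images of $\bx,\bx'\in X_R$ is $\|\bx'/\bx\|<\frac52R$. Choose a maximal subset $Y$ of $X_R$ with mutual distances at least $\rho$. The open balls of radius $\rho/2$ around its points are disjoint and lie in one ball of radius $(5R+\rho)/2$. Comparing volumes gives $|Y|\leq(1+5m)^{n|S|}$.

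Every point of $X_R$ is at distance less than $\rho$ from some $\bx_1\in Y$. If the points this close to a given $\bx_1$ spanned $K^n$, we could extend $\bx_1$ to a basis among them, and (i) would give $\|\bx_1\|<m\rho=R$. So they lie in a proper subspace.
\end{proof}

Let $L:=\log_{\frac54}(3c'_{K,S})+1$. The positive integers up to $4M$ are covered by at most $L$ intervals $[R,\frac54R)$. By Lemma \ref{lGap}(ii), the set $A(M)$ is covered by at most $L\cdot31^{3|S|}$ planes $a_1x+a_2y+a_3z=0$.

Consider such a plane containing at least two points of $A(M)$. The argument after (\ref{eDiff}) lets us order the coordinates so that $a_3\notin\{0,a_1,a_2\}$. Then
\[
(x,y,z)\mapsto\big((1-a_1/a_3)x,\ (1-a_2/a_3)y\big)
\]
maps the points of $A(M)$ in this plane bijectively to a set $X$ as in Lemma \ref{lGap} with $n=2$. Distinct points of $X$ are linearly independent, so (i) gives $\|\bx\|\leq4M$ on $X$. At most $q$ points of $X$ have $\|\bx\|=0$, and by (ii) there are at most $L\cdot11^{2|S|}$ others. Hence
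\[
|A(M)|\leq L\cdot31^{3|S|}\big(q+L\cdot11^{2|S|}\big)\leq qL^2(31^3\cdot11^2)^{|S|}.
\]
As $31^3\cdot11^2<4\cdot10^6$, this proves Theorem \ref{tCount}. \qed

\section{Application to Fermat surfaces}
We now prove Theorem \ref{tFermat}. The plan of finding, by averaging, one place at which all relevant multiplicities are small comes from \cite{KP}.

\begin{proof}
Let $K=\Fp(t)$ and suppose that none of $x,y,z,x/y,x/z,y/z$ lies in $K^p$. Let $S$ consist of the zeros and poles of $x,y,z$, so that $\chi=\omega(S)-2$. Put $(X_0,X_1,X_2,X_3):=(-1,x^N,y^N,z^N)$. The four differentials $\theta_i:=dX_i/X_i\in\Omega_S$ are distinct, because $p\nmid N$. For $\{i,j,k,l\}=\{0,1,2,3\}$ put
\[
w_{ijk}:=-\frac{\theta_j-\theta_i}{\theta_k-\theta_i}\cdot\frac{X_j}{X_k}.
\]
The identity $\sum_m(\theta_m-\theta_i)X_m=0$ says that $1-w_{ijk}=w_{ilk}$. By Lemmata \ref{lRatio} and \ref{lPower} we have $w_{ijk}=\tau_{ijk}^{Q_{ijk}}$, where $Q_{ijk}$ is a power of $p$ and $H_K(\tau_{ijk})\leq4\chi$. For constant $w_{ijk}$ we take $Q_{ijk}=1$.

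Add the six divisors $Z(\theta_j-\theta_i)$ with $i<j$ and the zero divisors of the $24$ functions $\tau_{ijk}$. The sum is effective of degree at most $102\chi<102\,\omega(S)$, so some $v\in S$ occurs in it with multiplicity at most $101$.

The numbers $v(X_m)$ are not all equal. Their minimum is attained at least twice, since $\sum_mX_m=0$. Choose distinct $i,j,k$ with $v(X_j/X_i)=v(X_j/X_k)=Nn$ for an integer $n\geq1$. Let $b$ and $b'$ be the multiplicities of $v$ in $Z(\theta_k-\theta_i)$ and $Z(\theta_j-\theta_i)$, and put $a:=v(\tau_{ijk})$ and $Q:=Q_{ijk}$. Computing $v(w_{ijk})$ gives
\begin{equation}
\label{eLocal}
aQ+b=Nn+b'.
\end{equation}
A $(101,p)$-good integer exceeds $101$, so $N>b$ and $a>0$. The choice of $v$ then gives $a+b+b'\leq101<N$, and (\ref{eLocal}) forces $Q>1$.

We claim that $b=b'$. If $b'=0$, then $N\mid aQ+b$, so $b=0$ because $N$ is good. If $b'>0$, then $\theta_j-\theta_i$ is regular at $v$, so $p\mid Nn$ by (\ref{ePole}). Then $b\equiv b'\bmod p$, and the claim follows from $p>101$. Now (\ref{eLocal}) gives $N\mid aQ$, which is impossible since $p\nmid N$ and $0<a<N$.
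\end{proof}

\section{Solutions of quadratic height}
\label{sSharp}
We show that, for suitable $S$ with $\chi$ arbitrarily large, neither $M$ in Theorem \ref{tHeight} nor $c'_{K,S}$ in \cite[Theorem 1]{KP} can be lowered to $(\chi-1)^2/4$.

Take $K=\Fp(t)$ and a power $Q\geq7$ of $p$, and put
\[
x:=1-t^Q(1+t),\qquad y:=(1+t)^{Q^2+1},\qquad z:=(1+t)(t-1-t^Q)^Q.
\]
Then $x+y+z=1$. Let $S$ consist of the zeros and poles of $x,y,z$. It does not contain the place $t=0$. Counting degrees gives $\chi\leq2Q+1$, and $\chi\geq Q-1$ because $t-1-t^Q$ is separable. Thus $H_K(y)=Q^2+1>(\chi-1)^2/4$. As $y\notin K^p$, our solution lies in no one-dimensional family other than its own. It remains to exclude the two-dimensional families.

Suppose that $(x,y,z)\in\mathcal{F}_1(\bu,\bv)$ with $(\bu,\bv)\in B_p(c_{K,S})$. Then $(x,y,z)=\bu\bv^{p^f}$, and $f\geq1$ because $c_{K,S}+\chi\leq6Q+7<H_K(y)$. The solutions $(x_k,y_k,z_k):=\bu\bv^{p^k}$ with $k\geq1$ therefore have the same logarithmic differentials as $(x,y,z)$. Since $\theta_y=\theta_z\neq0$, equations (\ref{eUnit}) and (\ref{eDiff}) give $(1-\theta_x/\theta_z)x_k=1$, so $x_k=x$ for all $k\geq1$.

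Let $S'$ be $S$ together with the place $t=0$. Both $w_k:=y_k/(1-x)$ and $1-w_k=z_k/(1-x)$ are $S'$-units. Moreover $w_k$ has a pole of order exactly $Q$ at $t=0$, so it is not a $pQ$-th power. Lemma \ref{lPower} for $S'$ now bounds $H_K(w_k)$ independently of $k$. Hence the coordinates of $\bu\bv^{p^k}$ have bounded height. This forces $\bv$ to be constant, contrary to the definition of $B_p(c_{K,S})$.

\end{document}
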